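\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumerate,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\Bub}{\mathrm{Bub}}
\newcommand{\Gr}{\mathrm{Gr}}

\title[Connectedness in quasi-Fuchsian holonomy]{A short proof of connectedness for branched projective structures with quasi-Fuchsian holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Calsamiglia, Deroin and Francaviglia: on a closed surface, any two branched projective structures with the same quasi-Fuchsian holonomy and the same total branching order $k>0$ can be joined by moving branch points. An intersection number allows us to bring all the branch points over the upper half-plane, and a bubble is then found by flattening a hyperbolic triangle. Apart from standard facts on surfaces, we use only Goldman's classification of the unbranched structures.
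\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A branched projective structure (BPS) on a closed oriented surface $S$ is an atlas of finite branched coverings of open subsets of $\CP$, any two of which differ by a M\"obius transformation. Continuing a chart along loops gives a representation $\rho:\pi_1(S)\to\mathrm{PSL}(2,\mathbb C)$, the holonomy. We write $\M_{k,\rho}$ for the space of marked structures with holonomy $\rho$ and total branching order $k$.

Three surgeries change a structure and keep its holonomy. \emph{Grafting} inserts an annulus along a closed curve. \emph{Bubbling} inserts a slit sphere along an arc, and raises $k$ by two. \emph{Moving a branch point}, which goes back to Tan~\cite{Tan}, reglues the surface along two arcs that leave a branch point and have the same image in a chart. Gallo, Kapovich and Marden~\cite[Problem 12.1.2]{GKM} asked whether surgeries such as grafting and bubbling relate all the structures with a given holonomy.

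For quasi-Fuchsian $\rho$, Goldman~\cite{Goldman} proved that the unbranched structures are the graftings of the uniformizing one. They form an infinite discrete set. The branched case was settled in~\cite{CDF}.

\begin{theorem}[Calsamiglia--Deroin--Francaviglia]\label{t:main}
Let $S$ be a closed oriented surface of genus at least two and let $\rho:\pi_1(S)\to\mathrm{PSL}(2,\mathbb C)$ be quasi-Fuchsian. Then $\M_{k,\rho}$ is non-empty exactly when $k$ is even. If $k>0$, each of its elements is obtained from the uniformizing structure by $k/2$ bubblings followed by finitely many moves of branch points. Any two elements are then related by finitely many moves, and $\M_{k,\rho}$ is connected.
\end{theorem}

The purpose of this paper is to give a short proof of this theorem.

\subsection{Relation to earlier work}
The only previous proof known to us is the original one. Ruffoni~\cite{Ruf1,Ruf2} later obtained finer results on bubblings when $k=2$.

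We keep the plan of~\cite{CDF}: move the branch points to the part of $S$ that develops to the upper half-plane, find and remove a bubble, and use a bubble to get rid of grafting annuli. We also take from~\cite{CDF}, and reprove, the basic properties of bubbling, the merging of branch points, one case of the index formula (whose method is Goldman's), and a count of angles which leaves a triangle as the only obstacle to finding a bubble. The simplification comes from four points.

\begin{enumerate}
\item A negative branch point can always be made positive by following one of two simple closed geodesics. If both failed, an intersection number would have the wrong sign. This replaces the case analysis of~\cite[\S9]{CDF}.

\item On a negative disc, the inverse of the developing map extends to the complement of a smallest convex set. This is the classical device behind P\'olya's conjugate diagram~\cite{Polya}. It yields the polygons of~\cite[\S10]{CDF} directly, without the $\mathrm{CAT}(-1)$ geometry, the peripheral geodesics and the indices of real curves of~\cite[\S\S3--4]{CDF}.

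\item The exceptional triangle has vertices $v,\alpha v,\beta v$, with $\alpha,\beta$ in the holonomy group, and it can be flattened by moving $v$. This removes the theory of half-bubbles in~\cite[\S7]{CDF}.

\item The relation between grafting and bubbling can be read off a slit sphere cut along two circles. This is a limiting case of the constructions in~\cite[\S5]{CDF} and~\cite{Ruf2}, in which the two branch points coincide.
\end{enumerate}
The connectedness of Hurwitz spaces, used in~\cite[\S8]{CDF}, is not needed either. Like the original proof, ours quotes Goldman's theorem for $k=0$.

\subsection{Structure of the paper}
Section~\ref{s:def} describes the surgeries. In Sections~\ref{s:fuchs} to~\ref{s:debub} the holonomy is Fuchsian. Section~\ref{s:fuchs} contains two facts on the positive and negative parts of a structure, and Section~\ref{s:graft} deals with grafting. Sections~\ref{s:merge}, \ref{s:positive} and~\ref{s:debub} show that a structure with branch points can be moved to a bubbling. Theorem~\ref{t:main} is deduced in Section~\ref{s:proof}.

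\section{Definitions and preliminaries}\label{s:def}

\subsection{Branched projective structures}
A BPS on $S$ with holonomy $\rho$ is given by a \textbf{developing map}: a $\rho$-equivariant map $D:\widetilde S\to\CP$ which is locally an orientation preserving finite branched covering. Two developing maps define the same structure if they differ by an equivariant homeomorphism of $\widetilde S$. We give $S$ the complex structure that makes $D$ holomorphic. Near each point $D$ has the form $w\mapsto w^{m+1}$, and we say that the point has \textbf{order} $m$ and angle $2\pi(m+1)$. It is a \textbf{branch point} if $m\geq1$, and a simple one if $m=1$. The images under $D$ of the branch points of $\widetilde S$ are the \textbf{branch values}. We also regard a non-constant rational map as the developing map of a BPS on the sphere.

Let $\HH^+$ and $\HH^-$ be the upper and lower half-planes. A representation $\rho$ is \textbf{Fuchsian} if, after conjugation, it takes values in $\mathrm{PSL}(2,\mathbb R)$ and there is a $\rho$-equivariant orientation preserving diffeomorphism $D_\rho:\widetilde S\to\HH^+$. The map $D_\rho$ defines the \textbf{uniformizing structure} $\sigma_\rho$. A representation is \textbf{quasi-Fuchsian} if it equals $\Phi\rho\Phi^{-1}$, with $\rho$ Fuchsian and $\Phi$ a homeomorphism of $\CP$. Since complex conjugation commutes with $\rho$, we may assume that $\Phi$ preserves orientation. The uniformizing structure is then given by $\Phi\circ D_\rho$.

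\subsection{Moves, sums and bigons}
Let $\tau_1,\tau_2$ be paths parametrized by $[0,1]$, in one or two surfaces with a BPS, each of them an embedded arc or a simple loop. We call them \textbf{matched} if they have lifts with the same developed path, and their interiors avoid each other, the endpoints and the branch points. To \textbf{switch} along them is to cut along both and glue the left bank of each to the right bank of the other. The same is done equivariantly in the universal cover, where the developing maps fit together. Switching along the two seams undoes the operation. Two rules follow from the definition.

\begin{enumerate}[(S1)]
\item A switch can be performed one subinterval of $[0,1]$ at a time, in any order.
\item Switches along disjoint pairs of paths commute.
\end{enumerate}

\begin{definition}
Matched arcs whose lifts have a common origin are \textbf{twins}.
\begin{enumerate}
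\item A \textbf{move} is a switch along twins whose ends are distinct points of the surface. Two structures are \textbf{equivalent}, written $\sigma\sim\sigma'$, if they are related by finitely many moves.
\item A \textbf{sum} $\sigma\#R$ is a switch along an arc of a structure $\sigma$ and an arc in the domain of a rational map $R$. These arcs are the \textbf{slits}. If $R$ has degree one, the sum is a \textbf{bubbling}, written $\Bub(\sigma)$.
\item A \textbf{bigon} is a pair of twins whose lifts also have a common end.
\end{enumerate}
\end{definition}

A move identifies the two ends and divides the origin into two points. It takes place in a disc, it preserves the marking, the holonomy and the total order, and its inverse is a move. A sum preserves the marking and the holonomy, and a bubbling raises the total order by two. A bigon is a null-homotopic simple closed curve, so it bounds a disc, and switching along it closes this disc up to a sphere. Hence \emph{a structure with a bigon is a sum}.

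\begin{rem}\label{r:paths}
Given a move, let $\sigma_t$ be the result of performing it over $[0,t]$. By (S1), for $t$ near $s$ the structure $\sigma_t$ comes from $\sigma_s$ by a move inside one chart $w\mapsto w^d$, along two lifts of a small arc from $0$ to a point $z$. This replaces $w^d$ with a covering of the disc branched over $\{0,z\}$, which does not change under isotopies of the arc relative to its endpoints. The arc can thus be straightened, so it makes no difference whether twins are required to be piecewise smooth. Moreover $z\to0$ as $t\to s$. The topology of $\M_{k,\rho}$ is locally that of such coverings of discs (see~\cite[Appendix]{CDF}), so $\sigma_t\to\sigma_s$. Equivalent structures are therefore joined by a path in $\M_{k,\rho}$.
\end{rem}

\begin{lemma}[General position]\label{l:generic}
Let $Z\subset\CP$ be dense and invariant under the holonomy. Every BPS is equivalent to one whose branch points are simple and have their values in $Z$.
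\end{lemma}

\begin{proof}
At a branch point, move along two consecutive lifts of a small arc ending in $Z$. This lowers the order of the point by one and creates a simple branch point over the end of the arc. Repeat until the original branch points have disappeared.
\end{proof}

\begin{lemma}[Sliding a slit]\label{l:slide}
\mbox{}
\begin{enumerate}[(a)]
\item A sum is equivalent to the sum along any matched subarcs of its slits. The same is true for a switch of $\sigma$ and $R$ along an arc and a simple loop, whichever of the two contains the loop.
\item If $\sigma\sim\sigma'$ and $R\sim R'$, every sum $\sigma\#R$ is equivalent to a sum $\sigma'\#R'$. The slits of the latter can be chosen to avoid any given finite union of arcs.
\item All bubblings of equivalent structures are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use (S1) to switch first over $[s,t]$, then over $[t,1]$, then backwards over $[0,s]$. The last two switches are along twins. Their ends are distinct because at most one of the two original paths is closed. So they are moves.

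(b) By (a) we may assume that the slits lie in discs $W$ and $W'$ which develop homeomorphically onto the same disc. Any two arcs in a disc have subarcs lying on a common arc. By (a) again, the slit can be put anywhere in $W$ without changing the equivalence class. In particular the slits can avoid a finite union of arcs, such as the twins of a move of $\sigma$ or of $R$. That move then commutes with the sum by (S2). Now use induction on the number of moves.

(c) If $R$ has degree one, $W$ can be any small disc without branch points. The complement of the branch points is connected, so all bubblings of a given structure are equivalent. Conclude with (b).
\end{proof}

\section{Fuchsian holonomy: decomposition and index formula}\label{s:fuchs}

Until Section~\ref{s:proof}, $\rho$ is Fuchsian with image $\Gamma<\mathrm{PSL}(2,\mathbb R)$, and $X^\pm=\Gamma\backslash\HH^\pm$. The preimages under $D$ of $\HH^+$, $\RP$ and $\HH^-$ project to the \textbf{positive part} $S^+$, the \textbf{real curve} $S_{\mathbb R}$ and the \textbf{negative part} $S^-$. If $S_{\mathbb R}$ contains no branch point, it is a finite union of disjoint circles. The map $D$ induces maps $f:S^\pm\to X^\pm$, by which we pull back the hyperbolic metrics. The next lemma is well known; compare~\cite{ChoiLee} and~\cite[\S3]{CDF}.

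\begin{lemma}\label{l:cover}
Over $\HH^\pm$ the map $D$ is a branched covering: for each sufficiently small ball $B$ about a point of $\HH^\pm$, every component of $D^{-1}(B)$ is a disc on which $D$ has the form $w\mapsto w^d$. In particular paths can be lifted, and $S^\pm$ is complete.
\end{lemma}

\begin{proof}
Let $K\subset\widetilde S$ be a compact set that projects onto $S$. Cover it by finitely many discs, each mapped properly by $D$ onto a round disc. We get $\delta>0$ such that, for every closed round disc $B$ of spherical diameter less than $\delta$, each component of $D^{-1}(B)$ meeting $K$ is compact. The hyperbolic metric dominates the spherical metric $|dz|/(1+|z|^2)$, so this applies to all closed hyperbolic balls of diameter less than $\delta$. As this family of balls is $\Gamma$-invariant, the condition of meeting $K$ can be dropped. Thus $D$ is proper on each component over such a ball. Finally, the branch values form finitely many $\Gamma$-orbits, so they are discrete in $\HH^\pm$.
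\end{proof}

\begin{lemma}[Index formula]\label{l:index}
If $\sigma\in\M_{k,\rho}$ has all its branch points in $S^+$, then $k=2\chi(S^-)$.
\end{lemma}

\begin{proof}
The circle bundle $\Gamma\backslash(\widetilde S\times\RP)$ over $S$ is isomorphic to the unit tangent bundle of $X^+$, so its Euler number is $\chi(S)$. We compute this number with a section.

Take a vector field $Y$ on $S$ with isolated zeros, which does not vanish at the branch points and crosses $S_{\mathbb R}$ orthogonally from $S^+$ to $S^-$. Lift it to $\widetilde S$. For $x$ over $S^\pm$, let $s(x)\in\RP$ be the endpoint of the geodesic ray of $\HH^\pm$ with initial vector $\pm dD(Y_x)$. For $x$ over $S_{\mathbb R}$, let $s(x)=D(x)$. Near $S_{\mathbb R}$ these rays head almost straight for $\RP$, so $s$ is continuous there. Hence $s$ defines a section away from the zeros of $Y$ and the branch points.

Around a point of $S^+$, the winding number of $s$ is that of $dD(Y)$, namely the index of $Y$ plus the order of the point. Around a point of $S^-$ it is minus the index of $Y$, because $\HH^-$ induces the opposite orientation on $\RP$. By the Poincar\'e--Hopf theorem,
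\[
\chi(S)=\chi(S^+)+k-\chi(S^-).
\]
Since $\chi(S)=\chi(S^+)+\chi(S^-)$, the formula follows.
\end{proof}

\section{Grafting and bubbling}\label{s:graft}

Let $c$ be a simple closed geodesic in the positive part of an unbranched structure $\sigma$. In a suitable coordinate on $\CP$, a lift of $c$ develops onto $\mathbb R_{>0}$ and its holonomy is $\gamma(z)=\lambda z$, with $\lambda>1$. The \textbf{grafting} $\Gr_c(\sigma)$ is obtained by cutting $\sigma$ along $c$ and inserting the annulus
\[
A=\langle\gamma\rangle\backslash(\mathbb C\setminus\mathbb R_{\geq0}).
\]
The boundary curves of $A$ are again geodesics, so the operation can be repeated.

\begin{theorem}[{Goldman \cite[Theorem C]{Goldman}}]\label{t:goldman}
Every element of $\M_{0,\rho}$ is obtained from $\sigma_\rho$ by grafting along finitely many disjoint simple closed geodesics, each a finite number of times.
\end{theorem}

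\begin{prop}\label{p:graft}
$\Bub(\Gr_c(\sigma))\sim\Bub(\sigma)$.
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\fill[gray!20,even odd rule] (0,0) circle (2) (0,0) circle (.9);
\draw (0,0) circle (.9);
\draw (0,0) circle (2);
\draw[line width=1.8pt] (.9,0)--(2,0);
\fill (.9,0) circle (2.5pt);
\fill (2,0) circle (2.5pt);
\node[left] at (.9,0) {$1$};
\node[right] at (2,0) {$\lambda$};
\node at (-1.45,0) {$F$};
\end{tikzpicture}
\caption{A slit sphere consists of a cut grafting annulus and two discs}\label{f:graft}
\end{figure}

\begin{proof}
View $c$ as a loop that develops onto $[1,\lambda]$. Let $\sigma^*$ be the switch of $\sigma$ and $\CP$ along $c$ and $[1,\lambda]$. It is obtained by cutting $\sigma$ along $c$ and inserting $\CP\setminus[1,\lambda]$.

The circles $|z|=1$ and $|z|=\lambda$ divide the inserted piece into two discs and the region $F=\{1<|z|<\lambda\}\setminus[1,\lambda]$; see Figure~\ref{f:graft}. Now $F$ is the annulus $A$ cut along the arc $\eta$ that crosses it over the unit circle, and $F$ is attached to the banks of $c$ exactly as $A$ is in $\Gr_c(\sigma)$. The two discs are attached to the banks of $\eta$. Once we apply $\gamma^{-1}$ to the outer one, they are the two halves of $\CP$ cut along the unit circle. So $\sigma^*$ is also the switch of $\Gr_c(\sigma)$ and $\CP$ along $\eta$ and the unit circle.

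In both descriptions one path is an arc and the other is a simple loop. By Lemma~\ref{l:slide}(a), $\Bub(\sigma)\sim\sigma^*\sim\Bub(\Gr_c(\sigma))$.
\end{proof}

\section{Merging branch points}\label{s:merge}

In this section $f:C\to M$ is either the map from a component of $S^+$ to $X^+$, or a rational map to the round sphere. We give $C$ the pulled back metric, which is complete. Fix $\varepsilon>0$ smaller than the injectivity radius of $M$, and call a geodesic segment \textbf{short} if its length is at most $\varepsilon$.

Let $p\in C$ be a branch point of angle $2\pi d$, and let $e$ be a short segment starting at $f(p)$. Let $\tau_1,\dots,\tau_d$ be its lifts at $p$, in cyclic order, and suppose that they have no branch point in their interiors. Since $e$ is embedded, any two of them are twins. If two have the same end, they form a bigon. Indeed, when $M=X^+$, a deck transformation relating the ends of their lifts fixes a point of $\HH^+$, and so is trivial.

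If the ends are distinct, we can cut along all the $\tau_i$ and close up each of the $d$ sectors between them. This is a sequence of $d-1$ moves: first along $\tau_1$ and $\tau_2$, then along the outer seam and $\tau_3$, and so on. It replaces $p$ with $d$ regular points and identifies the $d$ ends to one branch point. We say that $p$ is \textbf{dragged} along $e$. Like a switch, dragging can be done one piece of $e$ after another. When the ends are regular points, dragging back undoes it.

\begin{prop}\label{p:merge}
After finitely many moves in $C$, either $C$ contains a bigon or it has at most one branch point.
\end{prop}

\begin{proof}
Suppose that there are at least two branch points, and let $p,q$ be a closest pair, at distance $\ell$. A shortest path from $p$ to $q$ has no branch point in its interior. Let $e$ be the image of its initial part of length $\min(\ell,\varepsilon)$. The lifts of $e$ at $p$ do not return to $p$, and they meet no other branch point before their ends. So either we have a bigon or we can drag $p$ along $e$.

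If $\ell\leq\varepsilon$, dragging lowers the number of branch points. If $\ell>\varepsilon$, this number is unchanged. The rest of the shortest path is then farther than $\varepsilon$ from $p$, so it is not cut, and the least distance between branch points drops by at least $\varepsilon$. Hence the process stops.
\end{proof}

\begin{cor}\label{c:bigon}
A BPS on $S$ that contains a bigon is equivalent to a bubbling.
\end{cor}

\begin{proof}
The structure is a sum. Among all the sums $\sigma\#R$ equivalent to it, choose one with $\deg R$ minimal, and suppose that $\deg R\geq2$. A rational map of that degree has at least two critical points. By Proposition~\ref{p:merge}, $R$ is equivalent to a map with a bigon, that is, to a sum $R_1\#R_2$ with $\deg R_1+\deg R_2=\deg R$. By Lemma~\ref{l:slide}(b) we may replace $R$ with $R_1\#R_2$ and assume that the slit joining it to $\sigma$ avoids the bigon. Say it lies in $R_1$. By (S2),
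\[
\sigma\#(R_1\#R_2)=(\sigma\#R_1)\#R_2,
\]
which contradicts minimality.
\end{proof}

\section{Moving branch points across the real curve}\label{s:positive}

\begin{theorem}\label{t:positive}
Every element of $\M_{k,\rho}$ is equivalent to one with all its branch points in $S^+$.
\end{theorem}

\begin{proof}
Give $X^-$ its complex orientation. Choose oriented simple closed geodesics $a,b$ in $X^-$ that meet at a single point $x_0$, with $a\cdot b=1$. By Lemma~\ref{l:generic} we may assume that the branch points are simple and that none lies on $S_{\mathbb R}$ or over $a\cup b$. It suffices to move a given branch point $p\in S^-$ to $S^+$ without affecting the others.

Join $f(p)$ to $x_0$ by an arc of $X^-$ which, after its origin, avoids the images of the branch points. Moving along its two lifts at $p$, we arrange that $f(p)=x_0$. Now $f^{-1}(a)$ is a closed subset of $S^-$ and an oriented $1$-manifold away from $p$. Two of its edges leave $p$. Each of them either returns to $p$ or leaves every compact subset of $S^-$. The same holds for $b$.

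\smallskip
\emph{For one of the two curves, neither edge returns.}
Otherwise there are simple loops $\hat a,\hat b$ at $p$ that $f$ maps to $a^i,b^j$, with $i,j\geq1$. The complex conjugate $\overline{D_\rho}$ induces an orientation \emph{reversing} diffeomorphism $S\to X^-$. Its restriction to $S^-$ is homotopic to $f$, by the geodesic homotopy between $\overline{D_\rho}$ and $D$. Hence, in $S$,
\[
\hat a\cdot\hat b=-ij<0.
\]
On the other hand $f$ preserves orientation, so all the crossings of $\hat a$ with $\hat b$ away from $p$ are positive. At $p$, the two angles of $\hat a$ are odd multiples of $\pi$ with sum $4\pi$, so one of them is $\pi$. Push $\hat a$ off $p$ into that sector, which $f$ maps homeomorphically onto a half-disc. Near $p$ the new loop crosses $\hat b$ either once positively or not at all. So $\hat a\cdot\hat b\geq0$, a contradiction.

Say that the two edges $\tau_1,\tau_2$ over $a$ do not return. They are embedded geodesic rays that meet only at $p$.

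\smallskip
\emph{The rays converge to distinct points of $S_{\mathbb R}$.}
The ray $\tau_i$ accumulates at some point of $S_{\mathbb R}$. Take a small neighbourhood $W$ of this point that develops homeomorphically onto a round disc orthogonal to $\RP$. Then $W\cap S^-$ is a hyperbolic half-plane. Having entered it, $\tau_i$ stays in it and converges to a point of $W\cap S_{\mathbb R}$. If the two limits were equal, then in a chart at that point the rays would lie on two lifts of $a$ with a common ideal endpoint. Such lifts coincide because $\Gamma$ is discrete, and the rays would overlap.

\smallskip
Prolong the common developed image of $\tau_1$ and $\tau_2$ slightly into $\HH^+$. Its lifts at $p$ are twins that end at distinct regular points of $S^+$, and the move along them carries $p$ to $S^+$.
\end{proof}

\section{Debubbling structures with positive branch points}\label{s:debub}

In this section all the branch points of $\sigma\in\M_{k,\rho}$ lie in $S^+$.

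\begin{theorem}\label{t:debub}
If $k>0$, then $\sigma$ is equivalent to a bubbling.
\end{theorem}

\subsection{The polygon of a negative disc}
A \textbf{negative disc} is a component of $\overline{S^-}$ homeomorphic to a closed disc. Let $\Delta\subset\widetilde S$ be a lift of one. The map $D:\Delta\to\overline{\HH^-}$ is an unbranched covering, hence a homeomorphism. Its inverse $\varphi_\Delta$ extends holomorphically to a neighbourhood of $\overline{\HH^-}$. Any holomorphic extension to a connected open set is a section of $D$. It is therefore injective, and its image is open and contains no branch point.

\begin{lemma}\label{l:polygon}
There is a smallest compact, hyperbolically convex set $P_\Delta\subset\HH^+$ such that $\varphi_\Delta$ extends holomorphically to $\CP\setminus P_\Delta$. Moreover:
\begin{enumerate}[(a)]
\item the sets $U_\Delta=\varphi_\Delta(\CP\setminus P_\Delta)$, for distinct $\Delta\subset\widetilde S$, are disjoint;
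\item $P_\Delta$ is a segment of positive length or a polygon, and $\varphi_\Delta$ maps the exterior sector at each vertex isometrically onto a sector at a branch point.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $\Delta$. Call a compact convex set $K\subset\HH^+$ admissible if $\varphi$ extends to $\CP\setminus K$. Large balls are admissible. The union of two compact convex sets has connected complement, since they are disjoint or their union is star-shaped. Hence the extensions given by any two admissible sets agree where both are defined, and $\varphi$ extends to the complement of the intersection $P$ of all admissible sets. This intersection is not empty, because $\CP$ does not embed in $\widetilde S$.

(a) If $U_\Delta$ meets $U_{\Delta'}$, the two sections agree at a point. They then agree on the connected set $\CP\setminus(P_\Delta\cup P_{\Delta'})$, so $\Delta=\Delta'$.

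(b) Let $Q$ be the convex hull of the finitely many branch values in $P$, or a point of $P$ if there are none. Fix $o\in Q$. For $z\in\HH^+\setminus Q$, the geodesic ray from $z$ pointing away from $o$ misses $Q$. So it meets no branch value while in $P$, and once outside $P$ it stays outside. By Lemma~\ref{l:cover} we can continue $\varphi$ backwards along this ray as far as $z$. The rays vary continuously with $z$, so this extends $\varphi$ holomorphically to $\CP\setminus Q$. Hence $P=Q$.

Let $B$ be a small ball about a vertex of $P$. The set $B\setminus P$ is connected, so $\varphi$ maps it into one component of $D^{-1}(B)$, where $D$ has the form $w\mapsto w^d$. If $d=1$, then $\varphi$ extends over $B$ and we can cut the vertex off $P$, contradicting minimality. So $d\geq2$. This also shows that $P$ is not a point, since $w^d$ has no section over a punctured disc.
\end{proof}

Since $\gamma U_\Delta=U_{\gamma\Delta}$ for $\gamma\in\Gamma$, part (a) shows that each $U_\Delta$ embeds in $S$, and that different negative discs give disjoint subsets of $S$.

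\begin{lemma}\label{l:zip}
If $P_\Delta$ is a segment, then $\sigma$ is equivalent to a structure with a bigon.
\end{lemma}

\begin{proof}
The boundary of $U_\Delta$ need not embed in $S$, so we shorten the segment step by step. Enlarge the set of branch values to a finite union $V$ of $\Gamma$-orbits that divides $P_\Delta$ into short pieces. Let $e=[z,z']$ be the first piece, where $z$ is an endpoint of $P_\Delta$.

By Lemma~\ref{l:cover}, $\varphi_\Delta$ has boundary values on the left and on the right of $e$. They are two lifts $\tau_1,\tau_2$ of $e$, with no branch point in their interiors. By Lemma~\ref{l:polygon}(b) they start at the same branch point and bound a sector of angle $2\pi$ there, so they are distinct. As $e$ is short, they project to twins in $S$. If their ends coincide, as happens when $e=P_\Delta$, we have a bigon.

Otherwise we move along them. The arcs $\tau_i$ lie in $\partial U_\Delta$, so by Lemma~\ref{l:polygon}(a) neither they nor their translates meet $U_\Delta$. Thus $\varphi_\Delta$ survives the move. The two banks that face $U_\Delta$ are glued to each other, so $\varphi_\Delta$ now extends over $e\setminus\{z'\}$. The branch values still belong to $V$, and the new $P_\Delta$ is a segment made of fewer pieces. We conclude by induction.
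\end{proof}

\subsection{Flattening the triangle}

\begin{lemma}\label{l:collinear}
For any $\alpha,\beta\in\Gamma\setminus\{1\}$ there is a point $w\in\HH^+$ such that $w,\alpha w,\beta w$ lie on a geodesic.
\end{lemma}

\begin{proof}
If $\alpha$ and $\beta$ have the same axis, take $w$ on it. Otherwise they have no common fixed point. When $\xi\in\RP$ passes through a fixed point of $\alpha$, the points $\xi$ and $\alpha\xi$ exchange their order, while $\beta\xi$ stays away from both. So the ideal triangle $(\xi,\alpha\xi,\beta\xi)$ takes both orientations. Taking $w$ near $\xi$, so does the triangle $(w,\alpha w,\beta w)$. As $\HH^+$ is connected, this triangle is degenerate for some $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:debub}]
By Corollary~\ref{c:bigon} it suffices to find a bigon in a structure equivalent to $\sigma$. Suppose that there is none.

For a component $C$ of $S^+$, let $k_C$ be its total order and $n_C$ the number of adjacent negative discs. Discs are the only components of $S^-$ with positive Euler characteristic, so Lemma~\ref{l:index} gives $0<\sum k_C\leq 2\sum n_C$. We can therefore fix $C$ with
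\[
n:=n_C\geq1\qquad\text{and}\qquad k_C\leq2n.
\]
Moves in $C$ do not change these numbers. By Proposition~\ref{p:merge} we may assume that $C$ has at most one branch point.

\smallskip
\emph{Step 1: there is a single polygon, and it is a triangle.}
Choose a lift $\Delta_i$ of each of the $n$ discs. By Lemma~\ref{l:zip}, $P_{\Delta_i}$ is a polygon with $m_i\geq3$ vertices. The connected set $\varphi_{\Delta_i}(\HH^+\setminus P_{\Delta_i})$ projects into $C$. By Lemma~\ref{l:polygon}, $C$ does have a branch point $p$, and the exterior sectors of all the polygons give disjoint sectors at $p$. The interior angles of a hyperbolic $m$-gon add up to less than $(m-2)\pi$, so the angles of its exterior sectors add up to more than $(m+2)\pi$. Hence
\[
5n\leq\sum_{i=1}^n(m_i+2)<2(k_C+1)\leq4n+2,
\]
which forces $n=1$ and $m_1=3$. Put $\Delta=\Delta_1$. The vertices of $P_\Delta$ are values of lifts of $p$, so they have the form $v,\alpha v,\beta v$ with $\alpha,\beta\in\Gamma\setminus\{1\}$.

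\smallskip
\emph{Step 2: the triangle degenerates.}
Let $(v_t)_{0\leq t\leq1}$ be the geodesic segment from $v$ to the point $w$ of Lemma~\ref{l:collinear}. As $p$ is the only branch point of $C$, the lifts at $p$ of a short segment meet no branch point after their origin. So we can drag $p$ along the projection of $(v_t)$ to $X^+$, one short piece at a time. This gives structures $\sigma_t\sim\sigma$ with the same negative part, in which $C$ has a single branch point, with value $v_t$. Let $P_t$ be the polygon of $\Delta$ in $\sigma_t$. By Step 1, it is a non-degenerate triangle with vertices in $\Gamma v_t$.

We claim that $P_t$ is continuous in $t$ for the Hausdorff distance. For $s,t$ close, $\sigma_t$ is obtained from $\sigma_s$ by dragging along a segment of length $\delta=d(v_s,v_t)$. Let $N$ be the closed $\delta$-neighbourhood of $P_s$, which is compact and convex. In $\sigma_s$, a path of length at most $\delta$ that starts in $\varphi_\Delta(\HH^+\setminus N)$ stays in $U_\Delta$, by uniqueness of lifts, and so it cannot reach a branch point. Thus $\varphi_\Delta(\CP\setminus N)$ misses the arcs along which we cut. It follows that $P_t\subset N$. Exchanging $s$ and $t$ proves the claim.

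The vertices of a continuous family of non-degenerate triangles vary continuously. Since $\Gamma$ acts freely and properly on $\HH^+$, the vertices of $P_t$ are $v_t,\alpha v_t,\beta v_t$ for every $t$. For $t=1$ these points lie on a geodesic, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Composing developing maps with an orientation preserving homeomorphism that conjugates two representations gives a bijection between the corresponding structures. It preserves orders, moves, bubblings and the uniformizing structure. By Remark~\ref{r:paths}, connectedness follows from the statement about moves. We may therefore assume that $\rho$ is Fuchsian.

Write $\Bub^j(\sigma)$ for the result of $j$ successive bubblings of $\sigma$. By Lemma~\ref{l:slide}(c), its equivalence class depends only on $j$ and on the class of $\sigma$. For even $k$, the structure $\Bub^{k/2}(\sigma_\rho)$ belongs to $\M_{k,\rho}$, which is thus non-empty.

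Now let $\sigma\in\M_{k,\rho}$ with $k>0$. By Theorems~\ref{t:positive} and~\ref{t:debub}, $\sigma$ is equivalent to a bubbling of an element of $\M_{k-2,\rho}$. Repeating this while branch points remain, we find that $k$ is even and that $\sigma\sim\Bub^{k/2}(\sigma_0)$ for some $\sigma_0\in\M_{0,\rho}$. By Theorem~\ref{t:goldman} and Proposition~\ref{p:graft}, $\Bub(\sigma_0)\sim\Bub(\sigma_\rho)$. Since $k/2\geq1$, we conclude that
\[
\sigma\sim\Bub^{k/2}(\sigma_\rho).
\]
So all the elements of $\M_{k,\rho}$ are obtained from this one structure by moving branch points, and $\M_{k,\rho}$ is connected.\qed

\end{document}
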